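\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ur}{\underline{r}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\GenJF}{\mathsf{GenJF}}
\newcommand{\JF}{\mathsf{JF}}
\newcommand{\NEnd}{\mathsf{NEnd}}
\newcommand{\GK}{\mathsf{GK}}
\DeclareMathOperator{\Hom}{Hom}
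\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\sh}{sh}

\title[Canonical Jordan recoverability for gentle algebras]{The canonically Jordan recoverable subcategories of modules over gentle and string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nilpotent endomorphism of a quiver representation has a Jordan form at each vertex. A subcategory is canonically Jordan recoverable if each of its objects is the generic representation compatible with its own generic Jordan forms. These subcategories have been classified in type $A$. For gentle algebras, only the subcategories $\CC_{\QQ,m}$ attached to a vertex have been treated. We classify all of them, over every gentle algebra. The classification also holds over string algebras with acyclic quiver, and for subcategories without band modules over any string algebra. The criterion is combinatorial, because we also prove that the generic Jordan forms of any direct sum of string modules are Greene--Kleitman invariants.
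\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be an algebraically closed field of any characteristic, and let $\QQ=(Q,I)$ be a finite connected string quiver, for instance a gentle one. Garver, Patrias and Thomas \cite{GPT} attach to a representation $X$ its \emph{generic Jordan form data} $\GenJF(X)=(\lambda^q)_{q\in Q_0}$. Here $\lambda^q$ lists the sizes of the Jordan blocks, at the vertex $q$, of a generic nilpotent endomorphism of $X$.

Conversely, fix nilpotent operators with Jordan forms $\ul=(\lambda^q)$, and let $\rep(\QQ,\ul)$ be the variety of representations for which they form an endomorphism. We call $X$ \emph{recoverable} if the representations in some dense open subset of $\rep(\QQ,\GenJF(X))$ are isomorphic to $X$. A subcategory is \emph{canonically Jordan recoverable} if all its objects are recoverable. Subcategories are always full and closed under direct sums and summands. We study the following question.
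\begin{center}
\textbf{Which subcategories of $\rep(\QQ)$ are canonically Jordan recoverable?}
\end{center}

Let $\CC_{\QQ,m}$ be generated by the indecomposables that are nonzero at the vertex $m$. It is canonically Jordan recoverable if $Q$ is Dynkin and $m$ is minuscule \cite{GPT}. For gentle quivers, Dequ\^ene \cite{D22} found all the vertices $m$ for which it is, and asked about arbitrary subcategories and about string algebras. He then settled the case of type $A$.

\begin{theorem}[\cite{D23}]\label{thm:typeA}
If $Q$ has type $A$ and $I=0$, a subcategory is canonically Jordan recoverable if and only if no two of its indecomposables are supported on adjacent intervals.
\end{theorem}

Equivalently, no two of its indecomposables have an extension with indecomposable middle term. Dequ\^ene and Roy \cite{DR} use this form to describe the maximal such subcategories by tilting theory. The extension to gentle and string algebras is raised again in \cite[Section 8]{D23}. For gentle quivers the condition on extensions turns out to be neither necessary nor sufficient.

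\begin{ex}\label{ex:intro}
For the Kronecker quiver $1\rightrightarrows2$, let $\mathsf P_n$ and $\mathsf I_n$ be the indecomposables of dimension vectors $(n,n+1)$ and $(n+1,n)$. Each $\mathsf I_j$ has an indecomposable extension by each $\mathsf P_i$. Nevertheless, a subcategory is canonically Jordan recoverable exactly when it contains no regular module and never contains both $\mathsf P_n$ and $\mathsf I_n$ (Example \ref{ex:Kro}).

Now take arrows $1\to2$, $3\to2$, $2\to4$, with the path $3\to2\to4$ equal to zero. No two indecomposables of $\CC_{\QQ,2}$ have an indecomposable extension. Yet $\CC_{\QQ,2}$ contains two non-isomorphic objects with generic Jordan form data $((2),(3,1),(2),(1))$, as observed in \cite{D22}.
\end{ex}

Two notions are needed to state the general answer. First, the ends of arrows at a vertex can be divided between two \emph{sides}. Each side holds at most one incoming arrow $\alpha$ and at most one outgoing arrow $\beta$, and $\beta\alpha\in I$ if it holds both. This is the choice of signs in \cite{BR}; a side may be empty, and a loop has two ends at its vertex. We fix such a choice and let $J\subseteq I$ be the ideal generated by these products $\beta\alpha$. For a gentle quiver we choose the sides so that $J=I$. We will use the following hypothesis, which holds if $\QQ$ is gentle or if $Q$ has no oriented cycle:
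\begin{itemize}
\item[$(H)$] a path of $I\setminus J$ with no proper subpath in $I$ visits no vertex twice.
\end{itemize}

Second, we identify partitions with Young diagrams. For a partition $V$, we write $V_i$ for its parts and $v_k$ for the lengths of its columns, and likewise for other letters. A \emph{block} of $V$ is a maximal interval of $\{1,\dots,V_1\}$ on which $v_k$ is constant. Let $k\mapsto k^*$ be the involution that reverses each block.

\begin{definition}\label{def:tight}
Let $U,W\subseteq V$ be partitions. For $1\leqslant k\leqslant V_1$ put $y_k=w_{k^*}$ and $x_k=v_k-u_k-y_k$. The triple $(U,V,W)$ is \emph{tight} if:
\begin{itemize}
\item[$(a)$] $x_k\in\{0,1\}$ for all $k$;
\item[$(b)$] there are no $k,l$ with $x_k=1$, $x_l=0$, $u_l>u_k$ and $y_l>y_k$.
\end{itemize}
\end{definition}

Thus $(a)$ says that in each block of $V$, the piece of $U$ and the half-turned piece of $W$ do not overlap and leave at most one free cell per column. The triple $((2),(3,1),(1))$ from Example \ref{ex:intro} has $u=(1,1,0)$, $y=(1,0,0)$ and $x=(0,0,1)$, so it fails $(b)$.

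Given $X$ with $\GenJF(X)=\ul$, put $\kappa^\alpha=\lambda^{s(\alpha)}\cap\lambda^{t(\alpha)}$ if $\alpha$ is not a loop. If $\alpha$ is a loop, let $\kappa^\alpha$ be the one-row partition $(\rk X_\alpha)$. An arrow missing from a side is given the empty partition. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\CC$ be a subcategory of $\rep(\QQ)$. Assume that $\QQ$ is gentle, or more generally satisfies $(H)$, or else that $\CC$ contains no band module. Then $\CC$ is canonically Jordan recoverable if and only if every $X\in\CC$, with $\GenJF(X)=\ul$, satisfies the following conditions:
\begin{itemize}
\item[$(o)$] $X$ is a direct sum of string modules;
\item[$(i)$] $\rk X_\alpha=|\kappa^\alpha|$ for every arrow $\alpha$;
\item[$(ii)$] for every side, at a vertex $q$, with incoming arrow $\alpha$ and outgoing arrow $\beta$, the triple $(\kappa^\alpha,\lambda^q,\kappa^\beta)$ is tight;
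\item[$(iii)$] if $\varepsilon$ is a loop at $q$ and $n$ is minimal with $\varepsilon^n\in I$, then $X_q$ is free over $\K[\varepsilon]/(\varepsilon^n)$ and $\lambda^q$ has at most one part.
\end{itemize}
\end{theorem}

The second result turns these conditions into statements about strings. Let $X$ be a direct sum of string modules. The standard basis vectors of $X_q$ form a preordered set $P_q(X)$, in which two vectors are compared by reading their strings away from $q$ on both sides (Section \ref{ss:strings}). For a finite preordered set $P$, the \emph{Greene--Kleitman invariant} $\GK(P)$ is the partition whose first $j$ parts add up to the largest size of a union of $j$ chains \cite{Gre}.

\begin{theorem}\label{thm:GK}
For every string quiver and every direct sum $X$ of string modules, $\GenJF(X)=(\GK(P_q(X)))_{q\in Q_0}$.
\end{theorem}

In type $A$ this formula appears in \cite{GPT,D23} and rests on a theorem of Gansner \cite{Gan}. For $\K[\varepsilon]/(\varepsilon^n)$ it concerns commuting nilpotent matrices and Oblak's conjecture; for that case see \cite{IK,Bas}. The difficulty in general is that a string may visit a vertex several times. The entries of a generic endomorphism at that vertex are then not independent.

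Call a string \emph{thin} if it visits no vertex twice. For thin strings, the criterion involves only three strings at a time. Two thin strings through $q$ are \emph{comparable at $q$} if some morphism between their modules, in either direction, is nonzero at $q$.

\begin{theorem}\label{thm:thin}
Let $\QQ$ be any string quiver, and let $\CC$ be generated by the modules of a set $\Sigma$ of thin strings. Then $\CC$ is canonically Jordan recoverable if and only if the following conditions hold:
\begin{itemize}
\item[$(A)$] if $\rho,\nu\in\Sigma$, possibly equal, pass through $s(\alpha)$ and $t(\alpha)$ respectively, then at least one of them uses the arrow $\alpha$;
\item[$(B)$] let a side at $q$ hold two arrows $\alpha,\beta$, and let $\rho,\nu,\tau\in\Sigma$ pass through $q$, with $\rho$ using $\alpha$ and $\nu$ using $\beta$. If any two of the three that both use $\alpha$, or both use $\beta$, are incomparable at $q$, then the three are pairwise comparable or pairwise incomparable at $q$.
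\end{itemize}
\end{theorem}

In type $A$, condition $(B)$ is empty and $(A)$ is the condition of Theorem \ref{thm:typeA}, which we therefore prove anew. Theorem \ref{thm:thin} also decides the case of $\CC_{\QQ,m}$ for every string quiver (Corollary \ref{cor:Cm}). For gentle quivers that case is the main theorem of \cite{D22}.

The proofs compute in two ways the dimension of a variety of pairs (representation, nilpotent endomorphism). This follows the spirit of Steinberg's approach to the Robinson--Schensted correspondence \cite{Ste} and of Hua's count of quiver representations \cite{Hua}. Working one side at a time adapts the description of module varieties of gentle algebras by varieties of complexes \cite{CW,GLS}.

\section{Background}

\subsection{String algebras and representations}\label{ss:strings}

Paths are composed from right to left. The pair $\QQ=(Q,I)$ is a \emph{string quiver} if $I$ is an admissible ideal generated by paths, each vertex has at most two incoming and two outgoing arrows, and for each arrow $\alpha$ there is at most one $\beta$ with $\beta\alpha\notin I$ and at most one $\gamma$ with $\alpha\gamma\notin I$. It is \emph{gentle} if the sides can be chosen so that $J=I$.

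The algebra $\K Q/J$ may be infinite-dimensional. Its finite-dimensional indecomposables are still the string modules $M(\rho)$ and the band modules $M(\omega,\mu,n)$, where $\mu\in\K^*$ and $n\geqslant1$ describe a Jordan block. Strings are taken up to inversion, bands up to rotation and inversion, and a band may be an oriented cycle. See \cite{BR} and \cite[Theorems 1.1 and 1.2]{CB18}. Representations of $\QQ$ are in particular representations of $(Q,J)$.

Let $X$ have dimension vector $\ud$ and rank vector $\ur=(\rk X_\alpha)_\alpha$. We write $|\cdot|$ for the sum of the entries. A string has one more vertex than it has letters, and a band has equally many of each. Hence
\begin{equation}\label{eq:strings}
|\ud|-|\ur|=\text{the number of string summands of }X.
\end{equation}

Let $X$ be a direct sum of string modules. A standard basis vector of $X_q$ cuts its string into two walks starting at $q$, possibly empty, one leaving through each side. We call them its \emph{tails}. Tails on a given side are ordered lexicographically, by the rule
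\[
\text{an arrow}\;>\;\text{the end of the word}\;>\;\text{an inverse arrow}.
\]
The set $P_q(X)$ consists of these basis vectors, with $x\succeq y$ if both tails of $x$ are at least the corresponding tails of $y$. By \cite{CB89}, $\End(X)$ has a basis of \emph{graph maps}, which send basis vectors to basis vectors or to zero. A graph map sending $x$ to $y$ exists if and only if $x\succeq y$, and it is then unique.

\subsection{Partitions and $\K[z]$-modules}

We identify a partition $V$ with the module $\bigoplus_i\K[z]/(z^{V_i})$, whose summands we call its rows. Morphisms between partitions are $\K[z]$-linear, and
\[
\langle U,V\rangle:=\dim\Hom(U,V)=\sum_ku_kv_k .
\]
The group $\Aut(V)$ is connected of dimension $\langle V,V\rangle$. The image of a map $U\to V$ has type contained in $U\cap V$, with equality for a generic map. Since $m=\min(u,v)$ satisfies $uv=um+mv-m^2$, we have
\begin{equation}\label{eq:hom}
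\langle U,V\rangle=\langle U,\kappa\rangle+\langle\kappa,V\rangle-\langle\kappa,\kappa\rangle\qquad\text{for }\kappa=U\cap V.
\end{equation}
A subspace of $\Hom(U,W)$ stable under $\End(U)$ and $\End(W)$ is the direct sum of its intersections with the spaces of maps from one row to one row. These spaces are uniserial, so there are finitely many such sub-bimodules. In the same way, $V$ has finitely many $\End(V)$-stable submodules.

We use the following facts on the Littlewood--Richardson coefficients $c^V_{UF}$. Here $\sort$ arranges a vector in decreasing order.
\begin{itemize}
\item[(L1)] Over a finite field, the number of submodules of $V$ of type $U$ with quotient of type $F$ is a polynomial in the size of the field. It is zero if $c^V_{UF}=0$. Otherwise it has degree $\frac12(\langle V,V\rangle-\langle U,U\rangle-\langle F,F\rangle)$ and leading coefficient $c^V_{UF}$ \cite[II (4.3)]{Mac}. These submodules form a scheme defined over $\mathbb Z$. So, by the Lang--Weil estimates and constructibility, the degree is its dimension over $\K$, and the leading coefficient is the number of its components of that dimension.
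\item[(L2)] If two coefficients are positive, so is the coefficient obtained by merging the parts of the corresponding partitions (take direct sums in (L1)). In particular $c^{\sort(a+b)}_{\sort(a),\sort(b)}>0$ for vectors $a,b$ of nonnegative integers.
\item[(L3)] We have $c^V_{UF}=c^v_{uf}$. This is at most the Kostka number $K_{f,v-u}$, which equals $1$ if $f=\sort(v-u)$.
\item[(L4)] For $S=\{i_1<\dots<i_h\}$ put $\sh(S)=(i_h-h,\dots,i_1-1)$. Suppose that $c^v_{uf}>0$, and that $S_1,S_2,S_3$ have size $h$ and $c^{\sh(S_3)}_{\sh(S_1),\sh(S_2)}>0$. Then $\sum_{S_3}v_i\leqslant\sum_{S_1}u_i+\sum_{S_2}f_i$. These are the Horn inequalities \cite{Ful}.
\end{itemize}

\subsection{Canonical Jordan recoverability}

The nilpotent endomorphisms of $X$ form an irreducible variety $\NEnd(X)$. Their Jordan form data $\JF(N)$ has a maximum for the vertexwise dominance order $\unlhd$. It is attained on a dense open set, and it is $\GenJF(X)$ \cite[Theorem 2.3]{GPT}.

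We view $\rep(\QQ,\ul)$ as the variety of tuples $Y_\alpha\in\Hom(\lambda^{s(\alpha)},\lambda^{t(\alpha)})$ satisfying the relations of $I$. It is contained in the analogous variety $\rep(J,\ul)$. The connected group $G_{\ul}=\prod_q\Aut(\lambda^q)$ acts on both. For $\ul=\GenJF(X)$ we set
\[
\Omega_X=\{Y\in\rep(J,\ul)\mid Y\cong X\text{ as quiver representations}\}.
\]
This set is locally closed. So a representation $X$ of $\QQ$ is recoverable if and only if $\Omega_X$ is dense in $\rep(\QQ,\ul)$.

We will use the following principle repeatedly. If the fibres of a surjective morphism are the orbits of a free action of a connected group, then the morphism matches irreducible components and lowers their dimensions by that of the group.

\section{Proof of the main results}

\subsection{A dimension count}

In this subsection and the next we work with $(Q,J)$. Fix $\ud$ and put $G=\prod_q\mathrm{GL}_{d_q}$. Let $Z$ be the variety of pairs $(Y,N)$, where $Y$ is a representation on the spaces $\K^{d_q}$ and $N\in\NEnd(Y)$. The locus $\JF(N)=\ul$ is the image of $G\times\rep(J,\ul)$ by a map whose fibres are free $G_{\ul}$-orbits. Write $\#X$ for the number of indecomposable summands of $X$, counted with multiplicity.

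\begin{lemma}\label{lem:Omega}
The locus $Y\cong X$ in $Z$ is irreducible of dimension $\dim G-\#X$. The set $\Omega_X$ is irreducible of dimension $\dim G_{\ul}-\#X$.
\end{lemma}

\begin{proof}
Modulo its radical, $\End(X)$ is a product of matrix algebras whose sizes add up to $\#X$. So $\NEnd(X)$ has codimension $\#X$ in $\End(X)$. The locus in question is the image of $G\times\NEnd(X)$, with fibres the free orbits of $\Aut(X)$. Its open part $\JF(N)=\GenJF(X)$ is the image of $G\times\Omega_X$.
\end{proof}

For partitions $U,V,W$, let $E(U,V,W)$ be the variety of pairs $(\iota,\pi)$ with $\iota:U\to V$ injective, $\pi:V\to W$ surjective and $\pi\iota=0$. Put $h=|V|-|U|-|W|$ and
\[
e(U,V,W)=\tfrac12\big(\langle U,U\rangle+\langle V,V\rangle+\langle W,W\rangle-h\big),\qquad m(U,V,W)=\sum_Fc^V_{UF},
\]
where $F$ runs over the partitions with $f_k-w_k\in\{0,1\}$ for all $k$.

\begin{lemma}\label{lem:E}
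The variety $E(U,V,W)$ has dimension at most $e(U,V,W)$, and exactly $m(U,V,W)$ components of that dimension. If $h=0$ and it is nonempty, its dimension is $e(U,V,W)$.
\end{lemma}

\begin{proof}
Stratify by the type $F\supseteq W$ of the cokernel of $\iota$. Once $\im\iota$ is chosen, the fibre is the product of $\Aut(U)$ and a nonempty open subset of $\Hom(F,W)$. By (L1), a nonempty stratum has dimension
\[
\tfrac12\big(\langle U,U\rangle+\langle V,V\rangle+\langle W,W\rangle\big)-\tfrac12\sum_k(f_k-w_k)^2,
\]
and it has $c^V_{UF}$ components of this dimension. The integers $f_k-w_k$ are nonnegative with sum $h$. So the sum of their squares is at least $h$, with equality exactly when they lie in $\{0,1\}$. Equality is automatic if $h=0$.
\end{proof}

For any tuple of partitions $\uk=(\kappa^\alpha)_{\alpha\in Q_1}$, let $\mathcal S(\ul,\uk)\subseteq\rep(J,\ul)$ be the locus where each $\im Y_\alpha$ has type $\kappa^\alpha$. Put $r_\alpha=|\kappa^\alpha|$. For a side $\sigma$ at $q$ with incoming arrow $\alpha$ and outgoing arrow $\beta$, let $E_\sigma$, $e_\sigma$, $m_\sigma$ refer to the triple $(\kappa^\alpha,\lambda^q,\kappa^\beta)$. Each vertex has two sides and each arrow has two ends, so
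\begin{equation}\label{eq:Delta}
\sum_\sigma e_\sigma-\sum_\alpha\langle\kappa^\alpha,\kappa^\alpha\rangle=\dim G_{\ul}-|\ud|+|\ur|=:\Delta(\ul,\ur).
\end{equation}

\begin{prop}\label{prop:strata}
We have $\dim\mathcal S(\ul,\uk)\leqslant\Delta(\ul,\ur)$. Its components of dimension $\Delta(\ul,\ur)$ correspond to the choices of an $e_\sigma$-dimensional component of $E_\sigma$ for every side $\sigma$. If $X$ is a direct sum of string modules with $\GenJF(X)=\ul$ and rank vector $\ur$, then $\dim\Omega_X=\Delta(\ul,\ur)$.
\end{prop}

\begin{proof}
Factoring each $Y_\alpha$ through its image gives a surjection $\prod_\sigma E_\sigma\to\mathcal S(\ul,\uk)$. Its fibres are the free orbits of $\prod_\alpha\Aut(\kappa^\alpha)$. Now apply Lemma \ref{lem:E} and \eqref{eq:Delta}. The last claim follows from Lemma \ref{lem:Omega} and \eqref{eq:strings}.
\end{proof}

Let $Z^{\ur}\subseteq Z$ be the locus of rank vector $\ur$. By the proposition, its dimension is at most $\dim G-|\ud|+|\ur|$. We call the components of that dimension \emph{top components}. They are indexed by the \emph{data} consisting of $\ul$, $\uk$ and one $e_\sigma$-dimensional component of each $E_\sigma$, with $|\lambda^q|=d_q$ and $|\kappa^\alpha|=r_\alpha$.

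There is a second indexing. A \emph{type} $\theta$ is a finite multiset of strings and of pairs $(\omega,n)$, where $\omega$ is a band and $n\geqslant1$. Choosing a parameter in $\K^*$ for each pair gives a module $Y_\mu$. We say that $\mu$ is \emph{regular} if entries with the same band get distinct parameters. Let $Z_\theta$ be the set of $(Y,N)\in Z$ with $Y\cong Y_\mu$ for some regular $\mu$.

\begin{prop}\label{prop:types}
The sets $Z_\theta$ are irreducible. As $\theta$ runs over the finitely many types with dimension vector $\ud$ and rank vector $\ur$, their closures are the top components of $Z^{\ur}$, each occurring once.
\end{prop}

\begin{proof}
As in \cite{CB89,Kra}, the equations for a morphism between two string or band modules split along the components of the fibre product over $Q$ of the two walks. A component that is a line contributes a dimension independent of the parameters. A circle occurs only for equal bands, and it contributes the intertwiners of the two Jordan blocks. Hence $\dim\End(Y_\mu)$ is constant for regular $\mu$. The sets $\NEnd(Y_\mu)$ then form a closed family of irreducible cones of constant dimension over an irreducible base. Projectivizing shows that the total space is irreducible, and so is $Z_\theta$.

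Suppose that $\theta$ has $a$ strings and $b$ pairs, so that $a=|\ud|-|\ur|$. By Lemma \ref{lem:Omega}, each $\mu$, regular or not, contributes a locus of dimension $\dim G-a-b$. Each isomorphism class arises from finitely many $\mu$. So $\dim Z_\theta=\dim G-a$, and the non-regular parameters contribute a smaller dimension. Finally, the $Z_\theta$ are disjoint.
\end{proof}

Let $\ul(\theta)$ be the generic value of $\JF$ on $Z_\theta$. It dominates $\GenJF(Y_\mu)$ for every regular $\mu$, with equality for generic $\mu$.

\subsection{Proof of Theorem \ref{thm:GK}}

We start with thin strings, where the argument is Gansner's \cite{Gan}. We recall it to make clear that the characteristic plays no role.

\begin{lemma}\label{lem:Gansner}
Theorem \ref{thm:GK} holds if all the strings of $X$ are thin.
\end{lemma}

\begin{proof}
Order the copies of each string, which refines $\succeq$ to a partial order with the same chains. Up to conjugation by $\Aut(X)$, the nilpotent endomorphisms are the linear combinations of the graph maps that strictly decrease this order. At $q$, each graph map is zero or a single matrix unit. So we may take for $N_q$ the matrix with an independent indeterminate for each strict relation of $P_q(X)$.

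Let $\lambda$ be its Jordan type and $d=\dim X_q$. The greatest common divisor of the minors of size $d-j$ of $z-N_q$ is $z^{d-\lambda_1-\dots-\lambda_j}$. A nonzero term of such a minor is, up to sign, the product of the indeterminates along $j$ disjoint chains, times $z$ raised to the number of uncovered elements. Every family of $j$ disjoint nonempty chains occurs in some minor, and distinct terms of one minor are distinct monomials. Hence $\lambda=\GK(P_q(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GK}]
Choose a prime $p$ different from the characteristic of $\K$. The fundamental group of $Q$ is free, hence residually a finite $p$-group. So there is a finite Galois covering $\widetilde Q\to Q$, whose group $\Gamma$ is a $p$-group, on which all lifts of the strings of $X$ are thin. The sides and the ideal $J$ lift to $\widetilde Q$. A tilde will denote pullback. Tails lift uniquely, so $P_{\tilde q}(\widetilde X)\cong P_q(X)$ for $\tilde q$ above $q$. By Lemma \ref{lem:Gansner}, it suffices to prove that $\GenJF(\widetilde X)$ is the pullback of $\GenJF(X)$.

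The pullback of $M(\rho)$ is the sum of the modules of the lifts of $\rho$. The pullback of $M(\omega,\mu,n)$ is the sum of the $M(\tilde\omega,\mu^g,n)$ over the bands $\tilde\omega$ above $\omega$, oriented like $\omega$, where $g$ is the degree of $\tilde\omega$ over $\omega$. Here we use that $g$ is invertible in $\K$. Each lift occurs once, because bands are primitive and no nontrivial string or band is equivalent to itself by a reversal. Moreover, $\Gamma$ permutes transitively the lifts of any string or band.

Let $\ud,\ur$ be the dimension and rank vectors of $X$. It follows that pullback is a bijection $\theta\mapsto\tilde\theta$ from the types with these vectors onto the $\Gamma$-invariant types with the pulled-back vectors. Generic parameters pull back to regular ones, and endomorphisms pull back. Hence
\begin{equation}\label{eq:ineq}
\widetilde{\ul(\theta)}\;\unlhd\;\ul(\tilde\theta)\qquad\text{for every }\theta.
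\end{equation}

Both indexings of the top components for $\widetilde Q$, by data and by types, are $\Gamma$-equivariant. Since $\Gamma$ acts freely on vertices, arrows and sides, the invariant data are exactly the pullbacks of the data for $Q$. So, for every $\ul$, the number of $\theta$ with $\ul(\theta)=\ul$ equals the number of $\theta$ such that $\ul(\tilde\theta)$ is the pullback of $\ul$. In other words, the two sides of \eqref{eq:ineq} run through the same finite multiset as $\theta$ varies. Every inequality in \eqref{eq:ineq} is therefore an equality. The type of $X$ gives the theorem.
\end{proof}

Passing from $X$ to $X^n$ replaces each element of $P_q(X)$ by $n$ tied elements. This gives the following consequence.

\begin{cor}\label{cor:scale}
If $X$ is a direct sum of string modules, then $\GenJF(X^n)$ is obtained from $\GenJF(X)$ by multiplying every part by $n$.
\end{cor}

\begin{remark}\label{rem:band}
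For band modules, $\GenJF$ can depend on the parameter. The algebra $\K\langle a,b\rangle/(a^2,b^2,ab-\mu ba)$ is a band module over $\K\langle a,b\rangle/(a^2,b^2,aba,bab)$. Its generic Jordan form is $(3,1)$ if $\mu\neq-1$, and $(2,2)$ if $\mu=-1$.
\end{remark}

\subsection{Tight triples}

Let $\Phi(U,V,W)\subseteq\Hom(U,W)$ be the span of all composites $U\to V\to W$.

\begin{lemma}\label{lem:Phi}
For any partitions $U,V,W$, we have $\dim\Phi(U,V,W)=\sum_{k\leqslant V_1}u_kw_{k^*}$.
\end{lemma}

\begin{proof}
Both sides are additive in the rows of $U$ and of $W$, so let $U=(a)$ and $W=(b)$. The composites through a row of length $c$ are the multiples of the map $1\mapsto z^{(c-a)^++(b-c)^+}$. They form a space of dimension $\varphi(c)^+$, where $\varphi(c)=\min(a,c)+\min(b,c)-c$. These spaces are nested, so $\dim\Phi$ is the maximum of $\varphi$ over $0$ and the parts of $V$.

A block $\{c'+1,\dots,c\}$ contains exactly $(\varphi(c)-\varphi(c'))^+$ indices $k$ with $k\leqslant a$ and $k^*\leqslant b$. As $\varphi$ is concave and $\varphi(0)=0$, these numbers add up to the same maximum.
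\end{proof}

In the rest of this subsection, $U,W\subseteq V$, and $x,y$ are as in Definition \ref{def:tight}. We have $\sum_kx_k=h$ and $v_{k^*}=v_k$. Expanding $x_k^2$ gives
\begin{equation}\label{eq:square}
\langle U,V\rangle+\langle V,W\rangle-\sum_ku_ky_k=e(U,V,W)-\tfrac12\sum_kx_k(x_k-1).
\end{equation}

\begin{lemma}\label{lem:mult}
Assume condition $(a)$ of Definition \ref{def:tight}. Then $m(U,V,W)=1$ if $(b)$ holds, and $m(U,V,W)\geqslant2$ otherwise.
\end{lemma}

\begin{proof}
By (L3), $m(U,V,W)$ is the sum of the $c^v_{uf}$ over the partitions $f=w+\epsilon$, where $\epsilon$ is a $0/1$ vector with $h$ ones. The partition $\sort(y+x)=\sort(v-u)$ is of this form. By (L2) and (L3), it contributes exactly $1$.

Suppose that $k,l$ violate $(b)$, and obtain $x'$ from $x$ by exchanging $x_k$ and $x_l$. We have $(v_l,v_k)=(u_l+y_l,\,u_k+y_k+1)$. The Clebsch--Gordan rule gives
\[
c^{(v_l,v_k)}_{(u_l,u_k),(y_l+1,y_k)}=1 .
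\]
Merging this with the other indices by (L2), we see that $\sort(y+x')$ also contributes. It differs from $\sort(y+x)$, because the sums of squares differ by $2(y_l-y_k)>0$.

Now assume $(b)$, and let $f=w+\epsilon$ contribute. Put $S=\{k\mid x_k=1\}$. For $k\in S$, let $a_k$, $b_k$ and $g_k$ count the columns $l\notin S$ of $V$ with $u_l>u_k$, with $y_l>y_k$ and with $v_l\geqslant v_k$, respectively. Each of the first two conditions implies the third, and by $(b)$ they exclude each other. Thus $a_k+b_k\leqslant g_k$.

List the columns by decreasing $u$, putting those of $S$ first in case of a tie. Let $S_1$ be the set of positions occupied by $S$. Define $S_2$ in the same way from $y$. Define $S_0$ from $v$, but putting $S$ last in case of a tie. Then
\[
\sh(S_1)=\sort(a),\qquad\sh(S_2)=\sort(b),\qquad\sh(S_0)=\sort(g).
\]
Define $S_3$ by $\sh(S_3)=\sort(a+b)\subseteq\sh(S_0)$. Its elements are termwise at most those of $S_0$. By (L2), we may apply (L4) to $S_1,S_2,S_3$, and we get
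\[
\sum_{k\in S}(u_k+y_k+1)=\sum_{S_0}v_i\leqslant\sum_{S_3}v_i\leqslant\sum_{S_1}u_i+\sum_{S_2}f_i=\sum_{k\in S}(u_k+y_k)+\sum_{S_2}\epsilon_i .
\]
So $\epsilon$ is the indicator vector of $S_2$, and only one $f$ contributes.
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that $E=E(U,V,W)$ is irreducible of dimension $e(U,V,W)$, and that its projections to $\Hom(U,V)$ and $\Hom(V,W)$ are dominant. Then $(U,V,W)$ is tight.
\end{lemma}

\begin{proof}
For $\iota\in\Hom(U,V)$, let $L_\iota:\Hom(V,W)\to\Hom(U,W)$ be the map $\pi\mapsto\pi\iota$. If $L_\iota$ has the largest possible rank, then $L_{\iota'}(\ker L_\iota)\subseteq\im L_\iota$ for all $\iota'$. Indeed, otherwise $L_{\iota+c\iota'}$ would have larger rank for general $c\in\K$. By dominance, this applies to a generic $(\iota,\pi)\in E$, and it gives $\pi\Hom(U,V)\subseteq\Hom(V,W)\iota$. The symmetric argument gives the opposite inclusion.

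So $\im L_\iota=\pi\Hom(U,V)$ is stable under both $\End(W)$ and $\End(U)$. There are finitely many such subspaces, so one of them equals $\im L_\iota$ for a dense set of $\iota$. It then contains $\im L_\iota$ for all $\iota$, and hence it is $\Phi(U,V,W)$.

A dense open subset of $E$ is open in the vector bundle with fibres $\ker L_\iota$ over the locus of largest rank. By Lemma \ref{lem:Phi},
\[
e(U,V,W)=\dim E=\langle U,V\rangle+\langle V,W\rangle-\sum_ku_ky_k .
\]
Now \eqref{eq:square} gives $(a)$. Since $m(U,V,W)=1$ by Lemma \ref{lem:E}, Lemma \ref{lem:mult} gives $(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Here $\ul=\GenJF(X)$ and $\ur$ is the rank vector of $X$. We write $\RR=\rep(\QQ,\ul)$ and $\Delta=\Delta(\ul,\ur)$, and $\uk$ is as in the introduction. We first show that the conditions are sufficient, even for a single object.

\begin{prop}\label{prop:suff}
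Over any string quiver, a representation $X$ satisfying $(o)$, $(i)$, $(ii)$ and $(iii)$ is recoverable.
\end{prop}

\begin{proof}
If $\alpha$ is not a loop, put $H_\alpha=\Hom(\lambda^{s(\alpha)},\lambda^{t(\alpha)})$. For a loop $\varepsilon$ at $q$, condition $(iii)$ gives $\lambda^q=(nj)$ and $\kappa^\varepsilon=((n-1)j)$ for some $j$. We then put $H_\varepsilon=z^j\End(\lambda^q)$, which is the set of endomorphisms with zero $n$th power. In both cases an element of $H_\alpha$ has rank at most $r_\alpha$, and its image has type $\kappa^\alpha$ if equality holds. Also
\begin{equation}\label{eq:H}
\dim H_\alpha=\langle\lambda^{s(\alpha)},\kappa^\alpha\rangle+\langle\kappa^\alpha,\lambda^{t(\alpha)}\rangle-\langle\kappa^\alpha,\kappa^\alpha\rangle ,
\end{equation}
by \eqref{eq:hom} or, for a loop, by inspection. Let $\mathcal V\subseteq\prod_\alpha H_\alpha$ be defined by the relations of $J$. Then $\Omega_X\subseteq\RR\subseteq\mathcal V$.

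Consider a side with two arrows $\alpha,\beta$ and with triple $(U,V,W)$. We claim that $Y_\beta Y_\alpha=0$ amounts to at most $\sum_ku_ky_k$ scalar equations.
\begin{itemize}
\item If the vertex carries a loop, then $V$ is uniserial and $|U|+|W|\leqslant|V|$. So the relation holds automatically.
\item Otherwise, let $a_k$ and $b_k$ be the column lengths of $\lambda^{s(\alpha)}$ and $\lambda^{t(\beta)}$. By Lemma \ref{lem:Phi}, $\sum_{k\leqslant V_1}a_kb_{k^*}$ equations suffice. We have $u_k=\min(a_k,v_k)$, $y_k=\min(b_{k^*},v_k)$ and $u_k+y_k\leqslant v_k$. If $a_kb_{k^*}\neq0$, both $u_k$ and $y_k$ are therefore less than $v_k$, and $a_kb_{k^*}=u_ky_k$.
\end{itemize}
By Krull's theorem, \eqref{eq:H}, \eqref{eq:square} and \eqref{eq:Delta}, every component of $\mathcal V$ has dimension at least $\sum_\sigma e_\sigma-\sum_\alpha\langle\kappa^\alpha,\kappa^\alpha\rangle=\Delta$.

By Proposition \ref{prop:strata}, the part of $\mathcal V$ where some rank is less than $r_\alpha$ has dimension less than $\Delta$. The rest lies in $\mathcal S(\ul,\uk)$. That set has dimension $\Delta$ and, by Lemma \ref{lem:mult}, only one component of this dimension. So $\mathcal V$ is irreducible of dimension $\Delta$. Since $\dim\Omega_X=\Delta$, the set $\Omega_X$ is dense in $\mathcal V$, and hence in $\RR$.
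\end{proof}

We turn to necessity. If $X$ is recoverable, then $\RR$ is irreducible by Lemma \ref{lem:Omega}, and every closed condition that holds on $\Omega_X$ holds on $\RR$. Moreover, $I$ is generated by paths. So any maps on a set of arrows that satisfy the relations involving only those arrows extend by zero to a point of $\RR$. We treat loops first.

\begin{prop}\label{prop:loop}
If $X$ is a direct sum of string modules and all its powers are recoverable, then $X$ satisfies $(iii)$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:scale}, the partition of $X^n$ at $q$ is $V=(n\lambda^q_1,n\lambda^q_2,\dots)$. The endomorphism $\bigoplus_iz^{\lambda^q_i}$ of $V$ has zero $n$th power and rank $(n-1)\dim X_q$. As $X^n$ is recoverable, $n\rk X_\varepsilon\geqslant(n-1)\dim X_q$. This means that $X_q$ is free. Suppose now that $\lambda^q$ has at least two parts.

Assume first that both ends of $\varepsilon$ lie on the same side, so that $n=2$. The variety of square-zero endomorphisms of $V$ is a projection of $\rep(\QQ,\GenJF(X^2))$, so it is irreducible. Its open subset of rank $|V|/2$ is stratified by the type $U$ of the image. By Lemma \ref{lem:E}, the stratum of $U$ has dimension
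\[
e(U,V,U)-\langle U,U\rangle=\tfrac12\langle V,V\rangle
\]
if $c^V_{UU}>0$, and it is empty otherwise. By (L2) and the Clebsch--Gordan rule, both $U=\lambda^q$ and $U=\sort(\lambda^q_1+1,\lambda^q_2-1,\lambda^q_3,\dots)$ occur. Two strata of maximal dimension contradict irreducibility.

Assume next that the ends of $\varepsilon$ lie on different sides. Then $\varepsilon\alpha$ and $\beta\varepsilon$ belong to $I$ for all other arrows $\alpha$ into $q$ and $\beta$ out of $q$. So the maps $X_\varepsilon\phi$, where $\phi$ is a $\K[\varepsilon]$-linear endomorphism of $X_q$, extend by zero to endomorphisms of $X$. They form a nilpotent ideal.

Let $\JF(N)=\ul$. Using the Smith normal form of $N_q$ over $\K[\varepsilon]/(\varepsilon^n)$, we can choose $\phi$ so that $N_q+X_\varepsilon\phi$ has image $\im N_q+\im X_\varepsilon$. The rank of $N_q$ is maximal, so $\im X_\varepsilon\subseteq\im N_q$. Thus $\im Y_\varepsilon\subseteq z\lambda^q$ on $\Omega_X$, and hence on $\RR$. But the endomorphism of $\lambda^q$ that maps the first row onto the second and kills the other rows has square zero, and it violates this condition.
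\end{proof}

\begin{prop}\label{prop:nec}
If a direct sum $X$ of string modules is recoverable and satisfies $(iii)$, then it satisfies $(i)$ and $(ii)$.
\end{prop}

\begin{proof}
If $\alpha$ is not a loop, $\RR$ projects onto $\Hom(\lambda^{s(\alpha)},\lambda^{t(\alpha)})$. So $X_\alpha$ has the generic rank $|\kappa^\alpha|$, which proves $(i)$. Together with $(iii)$, this gives $\Omega_X\subseteq\mathcal S(\ul,\uk)$. By Proposition \ref{prop:strata}, $\dim E_\sigma=e_\sigma$ for every side $\sigma$.

Let $\sigma$ have arrows $\alpha,\beta$ and triple $(U,V,W)$. If its vertex carries a loop, then $V$ has at most one row. Tightness then only says that $|U|+|W|\leqslant|V|$, which holds because $X_\beta X_\alpha=0$. Otherwise we check the hypotheses of Lemma \ref{lem:converse}, ignoring a missing arrow.

The projection of $\RR$ to the pairs $(Y_\alpha,Y_\beta)$ is irreducible. It is defined by $Y_\beta Y_\alpha=0$, together with $Y_\alpha Y_\beta=0$ if $\alpha\beta$ is a path in $I$. Its open subset of ranks $|U|,|W|$ is the image of $E_\sigma\times E'$. Here $E'$ consists of a surjection $\lambda^{s(\alpha)}\to U$ and an injection $W\to\lambda^{t(\beta)}$, whose composite is required to vanish if $\alpha\beta$ is a path in $I$. The fibres are the free orbits of $\Aut(U)\times\Aut(W)$. So $E_\sigma$ is irreducible.

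Let $D$ be the image of $E_\sigma$ in $\Hom(U,V)$. The maps $Y_\alpha$ with $Y\in\Omega_X$ are dense in $\Hom(\lambda^{s(\alpha)},V)$, and each is a surjection onto $U$ followed by an element of $D$. Hence
\[
\langle\lambda^{s(\alpha)},V\rangle\leqslant\langle\lambda^{s(\alpha)},U\rangle+\dim D-\langle U,U\rangle .
\]
By \eqref{eq:hom}, $D$ is dense in $\Hom(U,V)$. The argument for $\Hom(V,W)$ is dual.
\end{proof}

\begin{prop}\label{prop:band}
If $\QQ$ satisfies $(H)$, then no indecomposable band module $X$ is recoverable.
\end{prop}

\begin{proof}
Suppose that $X$ is recoverable. We first show that $\RR=\rep(J,\ul)$; for a gentle quiver there is nothing to prove. Let $p$ be a path of $I\setminus J$ with no proper subpath in $I$. Let $Y\in\Omega_X$, and let $N$ be multiplication by $z$. Take a nonzero vector $\xi\in Y_{s(p)}$, if there is one, and a linear form $\eta$ on $Y_{t(p)}$. For an interior vertex $q$ of $p$, split $p=p_2p_1$ at $q$ and define
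\[
R_q(\zeta)=\eta(Y_{p_2}\zeta)\,Y_{p_1}\xi .
\]
Put $R_q=0$ at all other vertices.

Then $R$ is an endomorphism of $Y$. It commutes with the arrows of $p$ because $Y_p=0$. It commutes with every other arrow $\gamma$ because $\gamma p_1$ and $p_2\gamma$ lie in $J$ whenever they are paths. As $R$ kills $\xi$ and $Y$ is indecomposable, $R$ lies in the radical of $\End(Y)$. So $N+cR$ is nilpotent for all $c\in\K$, and it has Jordan form data $\ul$ for $c$ in an open neighbourhood of $0$. Thus $R_q$ is tangent to the conjugacy class of $N_q$, that is, it is a commutator with $N_q$. It follows that $\operatorname{tr}(\phi R_q)=0$ for all $\phi\in\End(\lambda^q)$. As $\xi$ and $\eta$ are arbitrary,
\[
Y_{p_2}\,\phi\,Y_{p_1}=0\qquad\text{for all }\phi\in\End(\lambda^q).
\]

Fix an interior vertex $q$. We have found an $\End(\lambda^q)$-stable submodule $\chi$ with $\im Y_{p_1}\subseteq\chi\subseteq\ker Y_{p_2}$. There are finitely many such submodules, so one $\chi$ works on a dense subset of $\RR$, and hence on $\RR$. By $(H)$, no relation involves only the arrows of $p_1$, and the same holds for $p_2$. So the two inclusions hold for arbitrary $\K[z]$-linear maps along $p$. The relation $p$ is therefore automatic, and $\RR=\rep(J,\ul)$.

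Now let $\uk$ denote the types of the images at some point of $\Omega_X$. By \eqref{eq:strings}, $|\ud|=|\ur|$, so $h=0$ on every side. Each $E_\sigma$ is nonempty, hence of dimension $e_\sigma$ by Lemma \ref{lem:E}. So $\mathcal S(\ul,\uk)\subseteq\RR$ has dimension $\dim G_{\ul}$. But $\dim\Omega_X=\dim G_{\ul}-1$ by Lemma \ref{lem:Omega}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are sufficient by Proposition \ref{prop:suff}. Conversely, let $\CC$ be canonically Jordan recoverable. Condition $(o)$ holds by assumption or by Proposition \ref{prop:band}. Proposition \ref{prop:loop} then gives $(iii)$, and Proposition \ref{prop:nec} gives $(i)$ and $(ii)$.
\end{proof}

\begin{ex}\label{ex:Kro}
We prove the claim of Example \ref{ex:intro} about the Kronecker quiver. Band modules fail $(o)$. A regular string module has $\ul=((n),(n))$ and an arrow of rank $n-1$, so it fails $(i)$.

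Let $X$ be a sum of modules $\mathsf P_i$ and $\mathsf I_j$. Each summand gives an antichain of $P_q(X)$. Graph maps embed $\mathsf P_i$ in $\mathsf P_{i+1}$ and map $\mathsf I_{j+1}$ onto $\mathsf I_j$. Comparing tails shows that every basis vector of a $\mathsf P_i$ lies above every basis vector of an $\mathsf I_j$. By Theorem \ref{thm:GK}, the column lengths of $\lambda^q$ are therefore the dimensions at $q$ of the summands, in decreasing order.

For $X=\mathsf P_n\oplus\mathsf I_n$ we get $|\kappa^\alpha|=2n+1>\rk X_\alpha$. If no such pair occurs, one ordering of the summands is decreasing at both vertices. The $k$th columns of $\lambda^1$ and $\lambda^2$ then give the dimension vector of the $k$th summand, and $(i)$ and $(ii)$ follow. In particular, there are uncountably many maximal canonically Jordan recoverable subcategories.
\end{ex}

\subsection{Proof of Theorem \ref{thm:thin}}

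\begin{proof}[Proof of Theorem \ref{thm:thin}]
Suppose that $(A)$ fails, and let $X=M(\rho)\oplus M(\nu)$. Then $X_\alpha=0$, although $X$ is nonzero at both ends of $\alpha$. So $(i)$ or $(iii)$ fails.

From now on assume $(A)$, and let $X\in\CC$. Thin strings use no loops, so $X$ vanishes at every vertex with a loop, and $(iii)$ holds. Each $X_\alpha$ is injective or surjective. So $(i)$ holds and $\Omega_X\subseteq\mathcal S(\ul,\uk)$. It remains to compare $(ii)$ with $(B)$.

Consider a side at $q$ with arrows $\alpha,\beta$ and triple $(U,V,W)$. Proposition \ref{prop:strata} gives $m(U,V,W)\geqslant1$. If $U$ or $W$ is empty, this says that the other differs from $V$ by at most one cell in each column, and the triple is tight. So assume that neither is empty. Then $X_\alpha$ is injective and $X_\beta$ is surjective.

Write $P_q(X)=P_\alpha\sqcup P_0\sqcup P_\beta$, according to whether the string uses $\alpha$, neither arrow, or $\beta$. A morphism between two thin strings using $\alpha$ is nonzero at $q$ if and only if it is nonzero at $s(\alpha)$. So $P_\alpha\cong P_{s(\alpha)}(X)$, and likewise $P_\beta\cong P_{t(\beta)}(X)$. Theorem \ref{thm:GK} gives
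\[
U=\GK(P_\alpha),\qquad V=\GK(P_q(X)),\qquad W=\GK(P_\beta).
\]
The set $P_0$ is a chain, since its elements have the same empty tail on this side.

If three strings violate $(B)$, their direct sum has $V=(2,1)$. Either $U=W=(1)$, which violates $(b)$, or $\{U,W\}=\{(1),(1,1)\}$, which violates $(a)$. So $(B)$ is necessary. We now assume $(B)$ and prove tightness.

\emph{Case $P_0\neq\varnothing$.} Every triple in $P_\alpha\times P_0\times P_\beta$ is a chain or an antichain. Changing one entry at a time shows that all these triples are of the same kind. If they are chains, then $(B)$ forces $P_\alpha$ and $P_\beta$ to be chains. So $V$ has one row and the triple is tight. If they are antichains, the parts of $V$ are those of $U$, those of $W$, and $h=|P_0|$. Then $w$ is constant on the blocks of $V$, and $x_k=1$ for $k\leqslant h$, $x_k=0$ for $k>h$. Since $u$ is weakly decreasing, $(b)$ holds.

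\emph{Case $P_0=\varnothing$.} Let $C\subseteq P_\alpha$ be the set of elements comparable with some element of $P_\beta$, and define $D\subseteq P_\beta$ symmetrically. By $(B)$, each element of $C$ is comparable with all of $P_\alpha$, and each element of $D$ with all of $P_\beta$. Let $a$ and $b$ be the largest sizes of chains in $P_\alpha\setminus C$ and $P_\beta\setminus D$. Then
\[
U_1=|C|+a,\qquad U_2\leqslant a,\qquad W_1=|D|+b,\qquad W_2\leqslant b .
\]
A chain meeting both $P_\alpha$ and $P_\beta$ lies in $C\cup D$. In a family of $j\geqslant2$ chains, such mixed chains can be eliminated without uncovering any element. If there are at least two, replace them by $C$ and $D$. If there is only one, some other chain lies in, say, $P_\alpha$; add $C$ to it and replace the mixed chain by $D$. So for $j\geqslant2$, the sum $V_1+\dots+V_j$ is the sum of the $j$ largest among the parts of $U$ and $W$.

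If $V_1=\max(U_1,W_1)$, the parts of $V$ are those of $U$ and $W$, and $x=0$. Otherwise $\max(U_1,W_1)<V_1\leqslant|C|+|D|$. This gives $|D|>a$ and $|C|>b$, so $U_1$ and $W_1$ are the two largest among the parts of $U$ and $W$. The partition $V$ is obtained by replacing them with $V_1$ and $V_2=U_1+W_1-V_1$. For $k\leqslant V_2$ we have $v_k=u_k+w_k$ and $y_k=w_k$. On the block $V_2<k\leqslant V_1$ we have $v_k=1$, with $u_k=1$ exactly when $k\leqslant U_1$, and $y_k=1$ exactly when $k>U_1$. Again $x=0$, so the triple is tight.
\end{proof}

\begin{cor}\label{cor:Cm}
For any string quiver, $\CC_{\QQ,m}$ is canonically Jordan recoverable if and only if the strings through $m$ are thin and satisfy $(A)$ and $(B)$.
\end{cor}

\begin{proof}
If all strings through $m$ are thin, no band passes through $m$, and Theorem \ref{thm:thin} applies. Otherwise, take a shortest non-thin string through $m$. One of its end vertices is visited twice, since otherwise we could delete an end different from $m$. Delete this end together with its letter $\alpha^{\pm1}$. What remains is a thin string $\rho$ through $m$ that visits both ends of $\alpha$. It does not use $\alpha$, because the original string was reduced. So $\{\rho\}$ violates $(A)$.
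\end{proof}

\section{To go further}

\begin{itemize}
\item \textit{Can the hypothesis $(H)$ be removed?}
\end{itemize}
For gentle algebras the classification is complete. For string algebras that fail $(H)$, one point remains unproved: that a canonically Jordan recoverable subcategory cannot contain a band module. This is the only place where $(H)$ is used. Remark \ref{rem:band} shows that special parameters need care.

\begin{itemize}
\item \textit{How many strings have to be examined at once?}
\end{itemize}
Theorem \ref{thm:main} tests every object of $\CC$. For thin strings, three summands suffice by Theorem \ref{thm:thin}, and for the Kronecker quiver two suffice. We do not know whether there is a bound valid for all gentle algebras.

\begin{itemize}
\item \textit{Is there an explicit Robinson--Schensted--Knuth correspondence for gentle algebras?}
\end{itemize}
Such a correspondence is asked for in \cite{D22}. Propositions \ref{prop:strata} and \ref{prop:types} give one geometrically. They show that the number of types $\theta$ with rank vector $\ur$ and $\ul(\theta)=\ul$ is $\sum_{\uk}\prod_\sigma m_\sigma$, summed over the $\uk$ with $|\kappa^\alpha|=r_\alpha$. An insertion algorithm realizing this bijection could help to classify the subcategories on which $\GenJF$ is merely injective, a problem that we have not addressed.

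\end{document}
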